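\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{On inequalities for unimodal ranks: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lovejoy conjectured inequalities for the ranks of four families of unimodal sequences, and Bringmann and Kim established them for large weight with the Circle Method. We give a short proof of the Bringmann--Kim theorem by comparing coefficients of formal power series. For Durfee unimodal sequences, we also obtain monotonicity in every weight.
\end{abstract}

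\maketitle

\section{Introduction and statement of results}

A unimodal sequence of weight $n$ is a list of positive integers with sum $n$ and with a marked peak,
\begin{equation}\label{seq}
a_1\le a_2\le\cdots\le a_r\le\overline{c}\ge b_1\ge b_2\ge\cdots\ge b_s.
\end{equation}
Its rank is $s-r$, and $u(m,n)$ counts the sequences of weight $n$ and rank $m$. Kim and Lovejoy \cite{KL1,KL2} studied this function together with three variants $w(m,n)$, $v(m,n)$, and $\nu(m,n)$, which we define in Section \ref{secgf}. They conjectured that all four decrease in $m\ge0$ once the weight is large. Bringmann and Kim \cite{BK} confirmed this in the following form.

\begin{theorem}\label{main}
Fix integers $m>j\ge0$. If $n$ is sufficiently large, then
\begin{align}
u(j,n)&>u(m,n),\label{ineqU}\\
w(j,n)&>w(m,n),\label{ineqW}\\
v(j,n)&>v(m,n),\label{ineqV}\\
\nu(j,n)&>\nu(m,n).\label{ineqNu}
\end{align}
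\end{theorem}

Their proof, which to our knowledge has been the only one, combines partial theta identities, modular transformations, an asymptotic expansion of two-variable partial theta functions, and Wright's Circle Method. In each case three terms of an asymptotic series have to be computed before the dependence on $m$ appears. The purpose of this paper is to prove Theorem \ref{main} without any of these tools. The only asymptotic fact that we use is the growth of the coefficients of a rational function. For $v(m,n)$ even this is unnecessary, and we get more.

\begin{theorem}\label{vthm}
For all $m,n\in\N_0$ we have $v(m,n)\ge v(m+1,n)$. The inequality is strict if $n\ge m+9$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item[(i)] The closest work in method is that of Zhou \cite{Zh1}, who applied the two semirings and the series $G$ and $E$ of Section \ref{secpre} to rank statistics. For the functions considered here, his results directly give weak inequalities with step two, such as $u(m,n)\ge u(m+2,n)$. Our task is to compare ranks of opposite parity.
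\item[(ii)] Monotonicity results have been proved by $q$-series or combinatorial arguments for the crank \cite{JZ}, and for the ranks of strongly unimodal sequences \cite{Za} and of concave compositions \cite{Zh2}. We do not use them.
\item[(iii)] Our argument does not recover the asymptotic expansions of \cite{BK}.
\end{enumerate}
\end{remarks}

The main idea is as follows. The generating functions are built from factors $\frac1{(1-\zeta x)(1-\zeta^{-1}x)}$. In a product of such factors, the coefficients of the even powers of $\zeta$ are unimodal, and so are those of the odd powers. Multiplication by $\theta:=\zeta+2+\zeta^{-1}$ turns this into true unimodality. We pull a factor $\theta$ out of the product, at the cost of a remainder which we show to be smaller by counting geometric series.

Section \ref{secgf} lists the generating functions, and Section \ref{secpre} proves a positivity lemma. In Section \ref{secbound}, we extract $\theta$ and bound rank differences from below. In Section \ref{secBE}, we adapt an argument of Bateman and Erd\H{o}s \cite{BE} to show that such lower bounds are eventually positive. Sections \ref{secuw}--\ref{secnu} treat the four rank functions.

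\section{Unimodal generating functions}\label{secgf}

The definitions and formulas in this section come from \cite{KL1,KL2}. We write $(a)_n=(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k)$. The variable $q$ marks the weight and $\zeta$ marks the rank. Each formula arises by sorting the sequences according to their peak. A constant term $1$ accounts for the empty sequence.

\subsection{Unimodal sequences}
The two sides of \eqref{seq} are partitions into parts at most $c$, so
\begin{equation}\label{gfU}
U(\zeta;q):=\sum_{m,n}u(m,n)\zeta^mq^n=\sum_{c\ge0}q^cP_c,
\qquad P_c:=\frac1{(\zeta q)_c(\zeta^{-1}q)_c}.
\end{equation}

\subsection{Unimodal sequences with double peak}
To define $w(m,n)$, replace $\overline c$ in \eqref{seq} by $\overline c\ \overline c$. Both copies count towards the weight, and the rank is still $s-r$. Thus
\begin{equation}\label{gfW}
W(\zeta;q):=\sum_{m,n}w(m,n)\zeta^mq^n=\sum_{c\ge0}q^{2c}P_c.
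\end{equation}

\subsection{Durfee unimodal sequences}
The function $v(m,n)$ counts those sequences \eqref{seq} of weight $n$ and rank $m$ in which every $b_i$ is at most $c-k$, where $k$ is the side of the Durfee square of the partition formed by the $a_i$. Summing over $k$ with the $q$-Chu--Vandermonde identity gives \cite[Proposition 3.1]{KL2}
\begin{equation}\label{gfV}
\begin{aligned}
V(\zeta;q):=\sum_{m,n}v(m,n)\zeta^mq^n
&=\sum_{c\ge0}q^c\sum_{k=0}^c\frac{\zeta^{-k}q^{k^2}(q)_c}{(q)_k(q)_{c-k}(\zeta^{-1}q)_k(\zeta q)_{c-k}}\\
&=\sum_{c\ge0}q^c(q^{c+1})_cP_c.
\end{aligned}
\end{equation}

\subsection{Odd-even unimodal sequences}
For $\nu(m,n)$, the peak is odd and no even value is repeated among the $a_i$. The $b_i$ are odd, and the first occurrence among them of any value below the peak may be overlined. The rank is the number of non-overlined $b_i$ minus the number of odd $a_i$. Writing the peak as $2c+1$, we have
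\begin{equation}\label{gfNu}
\mathcal V(\zeta;q):=\sum_{m,n}\nu(m,n)\zeta^mq^n=\sum_{c\ge0}q^{2c+1}Q_c,
\qquad Q_c:=\frac{(-q^2;q^2)_c(-q;q^2)_c}{(\zeta q;q^2)_{c+1}(\zeta^{-1}q;q^2)_{c+1}}.
\end{equation}

For fixed $c$, the coefficients of $\zeta^mq^n$ in $P_c$ and $Q_c$ are bounded by a polynomial in $n$, because only finitely many part sizes are available.

\section{Preliminaries and some positive products}\label{secpre}

All series below are formal power series, in one or several variables, whose coefficients are Laurent polynomials in $\zeta$. For $m\in\N_0$, put
\[
\Delta_mF:=[\zeta^m]F-[\zeta^{m+1}]F.
\]
Theorem \ref{main} is equivalent to the statement that, for each $m\in\N_0$, the coefficients of $\Delta_mU$, $\Delta_mW$, $\Delta_mV$, and $\Delta_m\mathcal V$ are eventually positive.

\subsection{Two semirings}
Set $\chi_{-1}:=0$ and, for $k\in\N_0$,
\[
\chi_k:=\zeta^k+\zeta^{k-2}+\cdots+\zeta^{-k},\qquad
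D_k:=\chi_k+\chi_{k-1}=\zeta^k+\zeta^{k-1}+\cdots+\zeta^{-k}.
\]
Then $\Delta_mD_k$ equals $1$ if $k=m$ and $0$ otherwise. The corresponding generating functions are
\[
G(x):=\sum_{k\ge0}\chi_kx^k=\frac1{(1-\zeta x)(1-\zeta^{-1}x)},\qquad
E(x):=\sum_{k\ge0}D_kx^k=(1+x)G(x).
\]
We need some forms of the classical Clebsch--Gordan rule. Recall that $\theta=\zeta+2+\zeta^{-1}$.

\begin{lemma}
We have
\begin{align}
\chi_a\chi_b&=\chi_{a-1}\chi_{b-1}+\chi_{a+b}&&(a,b\ge1),\label{cgchi}\\
D_aD_b&=D_{a-1}D_{b-1}+D_{a+b}+D_{a+b-1}&&(a,b\ge1),\label{cgD}\\
D_aD_b&=D_{a+b}+\theta\chi_{a-1}\chi_{b-1}&&(a,b\ge0),\label{split}\\
\theta\chi_k&=D_k+D_{k+1}&&(k\ge0).\label{repair}
\end{align}
\end{lemma}

\begin{proof}
With $\langle g\rangle:=\frac{t^g-t^{-g}}{t-t^{-1}}$, expanding both sides shows that
\[
\langle g+1\rangle\langle h+1\rangle=\langle g\rangle\langle h\rangle+\langle g+h+1\rangle.
\]
For $t=\zeta$ this is \eqref{cgchi}. For $t=\zeta^{1/2}$ we have $\langle2a+1\rangle=D_a$ and $\langle2a\rangle\langle2b\rangle=\theta\chi_{a-1}\chi_{b-1}$. The choice $(g,h)=(2a,2b)$ then gives \eqref{split}, and $(g,h)=(2a-1,2b-1)$ gives $\theta\chi_{a-1}\chi_{b-1}=D_{a-1}D_{b-1}+D_{a+b-1}$. The latter yields \eqref{cgD} and, for $a=1$, also \eqref{repair}.
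\end{proof}

Let $\cU_1$ (resp.\ $\cU_2$) consist of the series all of whose coefficients are non-negative linear combinations of the $D_k$ (resp.\ the $\chi_k$). Clearly $\cU_1\subset\cU_2$. By \eqref{cgchi}, \eqref{cgD}, and induction, both sets are closed under multiplication, as is well known \cite{St,Zh1}.

We write $F\succeq_iF'$ if $F-F'\in\cU_i$. Such an inequality may be multiplied by any element of $\cU_i$, and it survives the substitution of positive powers of $q$ for the variables. For series that do not involve $\zeta$, both relations are the coefficientwise order, which we denote by $\succeq$.

\subsection{Positive products}
The next lemma is used for all four rank functions. Its second assertion is a character version of the known fact that the adjacent $2\times2$ minors of a generic $2\times c$ matrix form a regular sequence (see \cite[Proposition 3.1]{HS}). We give a direct proof.

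\begin{lemma}\label{chain}
For $c\in\N$ and independent variables $x_1,\dots,x_c$, we have
\[
S_c:=\prod_{i=1}^{c-1}(1-x_ix_{i+1})\prod_{i=1}^cE(x_i)\in\cU_1,\qquad
\prod_{i=1}^{c-1}(1-x_ix_{i+1})\prod_{i=1}^cG(x_i)\in\cU_2.
\]
\end{lemma}

\begin{proof}
Let $(f_k,\varepsilon,\cU)$ be $(D_k,1,\cU_1)$ in the first case and $(\chi_k,0,\cU_2)$ in the second. Put $\Phi_k(x):=\sum_{a\ge0}f_{k+a}x^a\in\cU$. Then
\begin{equation}\label{step}
(1-xy)\Phi_k(x)\Phi_0(y)=f_k\Phi_0(y)+(1+\varepsilon y)\sum_{a\ge1}x^a\Phi_{k+a}(y).
\end{equation}
Indeed, the coefficients of $x^ay^b$ agree trivially if $ab=0$, and by \eqref{cgD} or \eqref{cgchi} otherwise. For $c=1$ the product in question is $\Phi_0(x_1)$. Passing from $c$ to $c+1$ multiplies it by $(1-x_cx_{c+1})\Phi_0(x_{c+1})$. By \eqref{step} and induction, the product is therefore a formally convergent sum of terms $C\,\Phi_k(x_c)$ with $C\in\cU$.
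\end{proof}

\begin{corollary}
We have
\begin{align}
(1-xy)G(x)G(y)&\succeq_21,\label{two}\\
G(x)G(y)G(z)&\succeq_2\frac{G(x)G(y)}{(1-xz)(1-yz)}.\label{three}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{two}, take $c=2$ in Lemma \ref{chain} and keep only the constant term. Next take $(x_1,x_2,x_3)=(x,z,y)$ and keep only the terms free of $z$. This gives
\[
(1-xz)(1-yz)G(x)G(y)G(z)\succeq_2G(x)G(y),
\]
and we multiply by $\frac1{(1-xz)(1-yz)}\in\cU_2$.
\end{proof}

\section{A lower bound for rank differences}\label{secbound}

The summands of $U$, $W$, and $\mathcal V$ are handled by a single estimate. Note that in the subtracted term each $E(x_i)$ contributes only one geometric series, while each $G(x_i)$ contributes two.

\begin{theorem}\label{bound}
Let $2\le r\le s$, let $x_1,\dots,x_s$ be positive powers of $q$, and suppose that $Z(\zeta;q)\succeq_21$. Put $F:=Z\prod_{i=1}^rE(x_i)\prod_{i=r+1}^sG(x_i)$. Then, for $m\in\N_0$,
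\[
\Delta_mF\succeq
\frac{x_1^{m+1}x_2\prod_{i=3}^r(1+x_i)}{\prod_{i=3}^s(1-x_1x_i)(1-x_2x_i)}
-\frac{Z(1;q)}{\prod_{i=1}^r(1-x_i)\prod_{i=r+1}^s(1-x_i)^2}.
\]
\end{theorem}

We first extract the factor $\theta$.

\begin{lemma}\label{extract}
For $r\ge2$ we have $E(x_1)\cdots E(x_r)=L_r+\theta M_r$, where
\[
L_r:=\sum_{a_1,\dots,a_r\ge0}D_{a_1+\cdots+a_r}\,x_1^{a_1}\cdots x_r^{a_r}
\qquad\text{and}\qquad
M_r\succeq_2x_1x_2G(x_1)G(x_2)\prod_{i=3}^rE(x_i).
\]
\end{lemma}

\begin{proof}
By \eqref{split} we may take $M_2=x_1x_2G(x_1)G(x_2)$. The same identity shows that $L_rE(x_{r+1})=L_{r+1}+\theta C$ with $C\in\cU_2$. Hence we may take $M_{r+1}=M_rE(x_{r+1})+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
With $R:=Z\prod_{i=r+1}^sG(x_i)\in\cU_2$, Lemma \ref{extract} gives $F=L_rR+\theta M_rR$. The coefficients of $R$ are non-negative and those of each $D_k$ are $0$ or $1$. Thus $[\zeta^{m+1}](D_kR)\preceq R(1;q)$, and so
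\[
\Delta_m(L_rR)\succeq-[\zeta^{m+1}](L_rR)\succeq-\frac{R(1;q)}{\prod_{i=1}^r(1-x_i)}.
\]
This is the second term of the claimed bound.

Denote the first term by $T$. We use Lemma \ref{extract} and $Z\succeq_21$, then \eqref{three} once for each $i\ge3$, and finally $G(x_1)G(x_2)\succeq_2x_1^m\chi_m$. This yields
\begin{align*}
M_rR&\succeq_2x_1x_2\prod_{i=3}^r(1+x_i)\prod_{i=1}^sG(x_i)\\
&\succeq_2\frac{x_1x_2\prod_{i=3}^r(1+x_i)}{\prod_{i=3}^s(1-x_1x_i)(1-x_2x_i)}\,G(x_1)G(x_2)\succeq_2T\chi_m.
\end{align*}
By \eqref{repair} we have $\theta\,\cU_2\subset\cU_1$, and therefore $\theta M_rR\succeq_1T(D_m+D_{m+1})$. Hence $\Delta_m(\theta M_rR)\succeq T$.
\end{proof}

\section{The method of Bateman and Erd\H{o}s}\label{secBE}

Bateman and Erd\H{o}s \cite{BE} proved the eventual positivity of differences of partition functions by separating finitely many part sizes from the rest. We use their idea in the following setting. Let
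\begin{equation}\label{Adef}
A(q)=\prod_{i=1}^k\frac1{1-q^{d_i}},\qquad k\ge2,\quad d_i\in\N,\quad\gcd(d_1,\dots,d_k)=1.
\end{equation}
The poles of $A$ are roots of unity, and all except $q=1$ have order less than $k$. Partial fractions thus give Schur's classical estimate
\begin{equation}\label{schur}
[q^n]A(q)\sim\frac{n^{k-1}}{(k-1)!\,d_1\cdots d_k}\qquad(n\to\infty).
\end{equation}
Call a sequence $(Y_c)_{c\ge c_0}$ \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(i)] Each $Y_c$ is a finite product of factors $\frac1{1-q^b}$ and $1+q^b$ with $b\in\N$, and it has at most two factors for any given $b$.
\item[(ii)] The number of factors of the form $\frac1{1-q^b}$ in $Y_c$ is unbounded as $c\to\infty$.
\end{enumerate}

\begin{theorem}\label{eventual}
Let $A$ be as in \eqref{Adef}, let $a\in\N_0$, and let $(Y_c)_{c\ge c_0}$ be admissible. Suppose that $g_c\in\Z[[q]]$ has polynomially bounded coefficients for $0\le c<c_0$, and that
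\begin{equation}\label{hyp}
g_c\succeq\left(q^aA(q)-\frac1{(1-q)^{k-1}}\right)Y_c\qquad(c\ge c_0).
\end{equation}
Then, for any integers $0\le e_0<e_1<\cdots$, the coefficients of $\sum_{c\ge0}q^{e_c}g_c$ are eventually positive.
\end{theorem}

\begin{proof}
Let $H$ be the series in parentheses in \eqref{hyp}. By \eqref{schur}, its coefficients tend to $+\infty$. Its negative terms therefore form a polynomial $-C(q)$. With $N:=C(1)$, we can choose $J\in\N$ such that
\begin{equation}\label{Hbound}
H\succeq(2N+1)\frac{q^J}{1-q}-C.
\end{equation}

The product $Y_c$ counts partitions with at most two kinds of parts of each size, where some kinds may not be repeated. Such a partition either has all parts smaller than $J$, or arises from another one by adding a part of size at least $J$. Hence
\[
Y_c\preceq\frac1{(1-q)^{2J}}+\frac{2q^J}{1-q}Y_c.
\]
Put $Y:=\sum_{c\ge c_0}q^{e_c}Y_c$. We multiply the last inequality by $q^{e_c}C$ and sum over $c\ge c_0$. Since $\sum_cq^{e_c}\preceq\frac1{1-q}$ and $\frac C{1-q}\preceq\frac N{1-q}$, we get
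\[
CY\preceq\frac N{(1-q)^{2J+1}}+\frac{2Nq^J}{1-q}Y.
\]
Together with \eqref{hyp} and \eqref{Hbound}, this shows that
\[
\sum_{c\ge0}q^{e_c}g_c\succeq\frac{q^J}{1-q}Y-\frac N{(1-q)^{2J+1}}+\sum_{c<c_0}q^{e_c}g_c.
\]
The coefficients of the last two terms are $O(n^{\ell-1})$ for some $\ell\in\N$. By (ii), some $Y_c$ has at least $\ell$ factors $\frac1{1-q^b}$. Applying \eqref{schur} to these factors and $\frac1{1-q}$, we see that the coefficients of the first term are $\gg n^\ell$ for large $n$. The claim follows.
\end{proof}

\section{Inequalities for $u(m,n)$ and $w(m,n)$}\label{secuw}

Both cases follow from one estimate for $P_c$. We set $K:=3\cdot2^{26}$, a value chosen only to keep the counting short.

\begin{lemma}\label{Plemma}
For $m\in\N_0$ and $c\ge K$, we have
\[
\Delta_mP_c\succeq\left(\frac{q^{3m+9}}{(q^{13})_{K-12}^2}-\frac1{(1-q)^{2K-25}}\right)Y_c,
\qquad Y_c:=\frac1{(q^{K+1})_{c-K}^2}.
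\]
\end{lemma}

\begin{proof}[Proof of \eqref{ineqU} and \eqref{ineqW}]
The sequence $(Y_c)_{c\ge K}$ is admissible, and $A=(q^{13})_{K-12}^{-2}$ has the form \eqref{Adef} with $k=2K-24$. So Theorem \ref{eventual} applies to $g_c=\Delta_mP_c$. By \eqref{gfU} and \eqref{gfW}, the choices $e_c=c$ and $e_c=2c$ show that the coefficients of $\Delta_mU$ and $\Delta_mW$ are eventually positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Plemma}]
Let $I:=\{3,6,12,\dots,3\cdot2^{25}\}$. This set has $26$ elements, and $\prod_{i\in I}(1+q^i)=\frac{1-q^K}{1-q^3}$. Consequently,
\[
P_c=\prod_{i=1}^cG(q^i)=Z\prod_{i\in I}E(q^i)\prod_{\substack{3\le i\le c\\ i\notin I}}G(q^i),
\qquad Z:=\frac{(1-q^3)G(q)G(q^2)}{1-q^K}.
\]
By \eqref{two} we have $Z\succeq_21$, so we may use Theorem \ref{bound} with $r=26$, $x_1=q^3$, and $x_2=q^6$. After discarding factors, the first term of the bound is at least
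\[
q^{3m+9}\prod_{i=7}^c\frac1{(1-q^{i+3})(1-q^{i+6})}
\succeq q^{3m+9}\prod_{i=13}^c\frac1{(1-q^i)^2}
=\frac{q^{3m+9}}{(q^{13})_{K-12}^2}Y_c.
\]
The subtracted term equals
\[
Y_c\,Z(1;q)\prod_{i\in I}\frac1{1-q^i}\prod_{\substack{3\le i\le K\\ i\notin I}}\frac1{(1-q^i)^2}.
\]
Here $\frac1{1-q^i}\preceq\frac1{1-q}$, and
\[
Z(1;q)\preceq\frac1{(1-q)^2(1-q^2)^2(1-q^K)}\preceq\frac1{(1-q)^5}.
\]
Since $5+26+2(K-28)=2K-25$, the subtracted term is at most $Y_c/(1-q)^{2K-25}$.
\end{proof}

\section{Inequalities for $v(m,n)$}\label{secv}

This case needs only Lemma \ref{chain} and summation by parts.

\begin{proof}[Proof of Theorem \ref{vthm} and of \eqref{ineqV}]
Put $S_0:=0$, and write $S_c(q)$ for the value of $S_c$ at $x_i=q^i$. For $c\ge1$,
\[
(q^{c+1})_c=\frac{(q)_{2c}}{(q)_c}=(q;q^2)_c(-q)_c=(1-q)\prod_{i=1}^{c-1}(1-q^iq^{i+1})\prod_{i=1}^c(1+q^i).
\]
Thus \eqref{gfV} becomes
\begin{equation}\label{abel}
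V(\zeta;q)=1+(1-q)\sum_{c\ge1}q^cS_c(q)=1+\sum_{c\ge1}q^c\bigl(S_c(q)-S_{c-1}(q)\bigr).
\end{equation}
For $c\ge2$, setting $x_c=0$ in $S_c$ gives $S_{c-1}$, so $S_c-S_{c-1}$ consists of the terms of $S_c$ that involve $x_c$. By Lemma \ref{chain}, we thus have $S_c-S_{c-1}\in\cU_1$ for all $c\ge1$. Hence $V\in\cU_1$, which is the weak inequality.

For $c\ge4$, keeping only the terms free of $x_3,\dots,x_{c-1}$ gives
\[
S_c-S_{c-1}\succeq_1(1-x_1x_2)E(x_1)E(x_2)\bigl(E(x_c)-1\bigr)
\succeq_1\left(x_1^{m+1}+x_1^mx_2\right)x_c\,D_{m+1}D_1,
\]
where the second step uses \eqref{step} with $k=0$. Since $D_{m+1}D_1\succeq_1D_m$ by \eqref{cgD}, we conclude from \eqref{abel} that
\[
\Delta_mV\succeq\sum_{c\ge4}q^{2c}\left(q^{m+1}+q^{m+2}\right)=\frac{q^{m+9}}{1-q}.\qedhere
\]
\end{proof}

\section{Inequalities for $\nu(m,n)$}\label{secnu}

In the last case, the factors $E(x_i)$ required by Theorem \ref{bound} are already present in $Q_c$.

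\begin{lemma}\label{Qlemma}
For $m\in\N_0$ and $c\ge6$, we have
\[
\Delta_mQ_c\succeq\left(q^{m+4}\frac{1+q^5}{(q^8;q^2)_5}-\frac1{(1-q)^4}\right)Y_c,
\qquad Y_c:=\frac{(-q^2;q^2)_c}{(q^6;q^2)_{c-1}}.
\]
\end{lemma}

\begin{proof}[Proof of \eqref{ineqNu}]
The sequence $(Y_c)_{c\ge6}$ is admissible. The series $A=(1+q^5)/(q^8;q^2)_5$ has the form \eqref{Adef} with $(d_1,\dots,d_5)=(5,8,12,14,16)$. By \eqref{gfNu} and Theorem \ref{eventual}, with $g_c=\Delta_mQ_c$ and $e_c=2c+1$, the coefficients of $\Delta_m\mathcal V$ are eventually positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Qlemma}]
With $x_i=q^{2i-1}$, we have $Q_c=(-q^2;q^2)_c\,E(x_1)\cdots E(x_c)G(x_{c+1})$. Theorem \ref{bound} with $r=c$, $s=c+1$, and $Z=1$ gives
\[
\Delta_mQ_c\succeq(-q^2;q^2)_c\left(\frac{q^{m+4}(-q^5;q^2)_{c-2}}{(q^6;q^2)_{c-1}(q^8;q^2)_{c-1}}-\frac1{(q;q^2)_c(1-q^{2c+1})^2}\right).
\]
In the first term we discard factors to obtain
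\[
\frac{(-q^5;q^2)_{c-2}}{(q^8;q^2)_{c-1}}\succeq\frac{1+q^5}{(q^8;q^2)_5}.
\]
For the second term, note that $\frac1{(1-q)(1-q^b)}\preceq\frac1{(1-q)(1-q^{b'})}$ whenever $b\ge b'\ge1$, because $\frac{q^{\ell b}}{1-q}\preceq\frac{q^{\ell b'}}{1-q}$ for all $\ell\ge0$. So in the presence of a factor $\frac1{1-q}$, lowering the other exponents can only increase the product. We lower $3$, $5$, and one copy of $2c+1$ to $1$, and we lower each of $7,9,\dots,2c+1$ by one. This gives
\[
\frac1{(q;q^2)_c(1-q^{2c+1})^2}\preceq\frac1{(1-q)^4(q^6;q^2)_{c-2}}\preceq\frac1{(1-q)^4(q^6;q^2)_{c-1}}.
\]
The lemma follows, and with it Theorem \ref{main}.
\end{proof}

\end{document}
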